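\documentclass[a4paper, reqno, oneside]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}

\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[]{A sufficient face length condition for short cycle double covers in plane graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The faces of a finite $2$-connected plane graph give a cycle double cover, but one of its cycles is as long as the outer face.
Javaheri conjectured that a bound on the lengths of the inner faces already guarantees a cycle double cover by cycles of bounded length.
We prove this conjecture, with a polynomial bound and with a cover that splits into four classes of edge-disjoint cycles.
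\end{abstract}

\maketitle

\section{Introduction}

A cycle double cover of a graph is a family of cycles that covers every edge exactly twice.
A graph with a bridge has no such cover, and Szekeres \cite{szekeres} and Seymour \cite{seymour} conjectured that for finite graphs there is no other obstruction.
This was confirmed by OpenAI (2026); see the exposition by Oum.

\begin{theorem}\label{cdc}\cite[Thm.\ 1]{oum}
Every finite bridgeless graph has a cycle double cover.
\end{theorem}

For plane graphs this is easy, since one can split the boundary of each face into cycles.
That argument fails for infinite plane graphs, where a face may have infinitely many edges while the members of a cover have to be finite.
The following result for such graphs is due to Javaheri (2026).
The \textit{boundary} of an infinite plane graph is formed by the edges on its unbounded faces.

\begin{theorem}\label{jav}\cite[Thm.\ 1.2]{javaheri}
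Every infinite $2$-connected plane graph without accumulation points whose boundary has finitely many components has a cycle double cover.
\end{theorem}

The finite counterpart of an infinite face is a long outer face.
Javaheri \cite[Conj.\ 6.1]{javaheri} conjectured that finite plane graphs with bounded face sizes have cycle double covers by cycles of bounded length.
He showed that this would make the assumption on the boundary in Theorem~\ref{jav} unnecessary for graphs with bounded face sizes \cite[Prop.\ 6.2]{javaheri}.
If the outer face is short as well, the face boundaries do the job, so the question is what happens when it is long.
The cover by face boundaries cannot be repaired near the outer face alone.
Indeed, every face lies inside an even number of the members of a cycle double cover.
If we keep all face boundaries in the middle of a large grid, then some further member has to run around them.

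Our main result proves the conjecture, with no assumption on the outer face.
Call a cycle double cover \textit{$m$-colourable} if it can be split into at most $m$ classes of pairwise edge-disjoint cycles.

\begin{theorem}\label{main}
There is a constant $C$ such that the following holds for all $k \geq 2$.
Every finite bridgeless plane graph whose inner faces have length at most $k$ has a $4$-colourable cycle double cover in which every cycle has length at most $k^C$.
\end{theorem}

The same bound then holds for infinite graphs, whatever their boundary looks like.

\begin{corollary}\label{infinite}
Every infinite $2$-connected plane graph without accumulation points whose inner faces have length at most $k$ has a $4$-colourable cycle double cover in which every cycle has length at most $k^C$.
\end{corollary}

We shall see that $k^C$ cannot be replaced by anything below $k^2/4$.
Moreover, no bound in terms of $k$ exists for $3$-colourable covers or for orientable covers.
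The example for the last statement also shows that the orientable cycle double cover conjecture does not extend to infinite graphs.

Section~2 fixes our terminology.
Section~3 states the results that we quote and translates the problem into one about labelling faces.
Section~4 starts with the examples just mentioned and continues with the proofs of Theorem~\ref{main} and Corollary~\ref{infinite}.
It closes with a discussion of the assumptions and of what remains open.

\section{Basic definitions and notation}

Terms that are not defined here are used as in \cite{diestel}.
Graphs may have loops and parallel edges.

A \textit{cycle} is a finite connected $2$-regular graph, which we identify with its edge set.
A set of edges is \textit{even} if every vertex is incident with an even number of its elements, where loops count twice.
Every finite even set is a disjoint union of cycles.

A \textit{cycle double cover} of a graph $G$ is a family of cycles of $G$, with repetitions allowed, such that every edge lies in exactly two members.
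So it is $m$-colourable if its members can be coloured with $m$ colours in such a way that members with a common edge get different colours.
For finite graphs one usually speaks of an $m$-cycle double cover in this case.
A cover is \textit{orientable} if its members can be directed so that every edge is traversed once in each direction.

The \textit{faces} of a plane graph $G$ are the components of $\mathbb{R}^2 \setminus G$, and the bounded ones are its \textit{inner faces}.
If $G$ is finite, its only unbounded face is the \textit{outer face}.
We write $\partial f$ for the set of edges on a face $f$ and call $|\partial f|$ the \textit{length} of $f$.
A plane graph is \textit{without accumulation points} if every compact subset of the plane meets only finitely many of its vertices and edges.

Let $G$ be a finite bridgeless plane graph.
Then every edge lies on two distinct faces, and each set $\partial f$ is even.
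For a set $S$ of faces, $\partial S$ denotes the set of edges that lie on exactly one face of $S$.
It is the symmetric difference of the sets $\partial f$ with $f \in S$, and hence even.
Two distinct faces are \textit{adjacent} if they have an edge in common.
The \textit{adjacency graph} of a set $\mathcal{F}$ of faces is the simple graph on $\mathcal{F}$ given by this relation.
It is planar, being a subgraph of the dual of $G$.
A colouring of the faces is \textit{proper} if adjacent faces get different colours.

Now let $H$ be a simple graph and $X \subseteq V(H)$.
We write $\dist(v,X)$ for the distance from $v$ to $X$ in $H$, which is $\infty$ if no path joins $v$ to $X$.
The \textit{diameter} of $X$ is the largest distance between two of its vertices, always measured in $H$.
For $r \geq 1$, the \textit{$r$-components} of $X$ are the components of the graph on $X$ in which two vertices are joined if their distance in $H$ is at most $r$.

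A \textit{pair labelling} of $H$ assigns to every vertex $v$ a set $\lambda(v)$ of two labels such that
\[ |\lambda(u) \cap \lambda(v)| = 1 \textit{ for every edge } uv \textit{ of } H. \]
For a label $a$, the \textit{$a$-clusters} of $\lambda$ are the vertex sets of the components of the subgraph of $H$ induced by $\lbrace v : a \in \lambda(v) \rbrace$.
A \textit{cluster} is an $a$-cluster for some label $a$.

\section{Toolkit}

We need two theorems about planar graphs.
The first is the Four Colour Theorem.

\begin{theorem}\label{4ct}\cite{appel, rsst}
The faces of every finite bridgeless plane graph have a proper colouring with four colours.
\end{theorem}

The second says that planar graphs have Assouad--Nagata dimension at most~$2$.
It was proved by Bonamy, Bousquet, Esperet, Groenland, Liu, Pirot and Scott, and independently by J{\o}rgensen and Lang.
Fujiwara and Papasoglu \cite{fujiwara} had obtained the bound $3$ before.

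\begin{theorem}\label{dim}\cite{bonamy, jorgensen}
There is an integer $\gamma \geq 1$ with the following property.
For every integer $r \geq 1$, the vertex set of every finite planar graph is the union of three sets all of whose $r$-components have diameter at most $\gamma r$.
\end{theorem}

The next facts are needed only for Corollary~\ref{infinite}.

\begin{lemma}\label{faces}\cite[Lemmas 2.1 and 2.2]{javaheri}
Let $G$ be an infinite $2$-connected plane graph without accumulation points.
Then $G$ is locally finite, every inner face is the interior of a cycle of $G$, every edge lies on an inner face, and every compact set meets only finitely many inner faces.
\end{lemma}

Javaheri \cite[Prop.\ 3.1]{javaheri} describes cycle double covers of plane graphs by labelling faces with finite sets.
The following lemma is a variant of this description for sets of size at most two.

\begin{lemma}\label{translate}
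Let $G$ be a finite bridgeless plane graph and $\mathcal{F}$ a set of faces of length at most $k$ such that every edge of $G$ lies on a face in $\mathcal{F}$.
Suppose that the adjacency graph of $\mathcal{F}$ has a pair labelling with $m$ labels in which every cluster has at most $s$ elements.
Then $G$ has an $m$-colourable cycle double cover in which every cycle has length at most $ks$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the labelling, and put $\lambda(f) = \emptyset$ for the faces $f \notin \mathcal{F}$.
For every label $a$ and every $a$-cluster $K$, split the even set $\partial K$ into cycles and give them the colour $a$.
These cycles have length at most $|\partial K| \leq ks$.

Consider an edge $e$ with faces $f$ and $g$, and a label $a$.
If $a$ belongs to both $\lambda(f)$ and $\lambda(g)$, then $f$ and $g$ lie in the same $a$-cluster, and no cycle of colour $a$ contains $e$.
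The same is true if $a$ belongs to neither set.
If $a$ belongs to exactly one of them, then exactly one cycle of colour $a$ contains $e$.
So the cycles through $e$ have distinct colours, and their number is $|\lambda(f) \bigtriangleup \lambda(g)|$.
This number is $2$ if both faces lie in $\mathcal{F}$, because $\lambda$ is a pair labelling.
It is also $2$ if just one of them does.
\end{proof}

\section{A bound on the inner faces}

Two families of examples show what can be expected of Theorem~\ref{main}.
The first gives a quadratic lower bound.

\begin{proposition}\label{quadratic}
For every $k \geq 4$ there is a finite $2$-connected plane graph with inner faces of length at most $k$ in which every cycle double cover has a member of length at least $k^2/4$.
\end{proposition}

\begin{proof}
Let $p = \lfloor k/2 \rfloor$, and take a cycle $Z$ of length $2p$ with a perfect matching $\lbrace e_1, \ldots, e_p \rbrace$.
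For each $i$, join the ends of $e_i$ by a new path $P_i$ of length $k-1$ drawn outside $Z$.
The inner faces of the resulting graph have lengths $2p$ and $k$.

Call a cycle of this graph \textit{large} if it is not one of the cycles $P_i + e_i$.
A large cycle contains the $p$ edges of $Z$ outside the matching, and for each $i$ it contains exactly one of $e_i$ and $P_i$.
Hence a cycle double cover has exactly two large members.
Its other members cover $e_i$ and $P_i$ equally often.
So one large member uses $e_i$ and the other uses $P_i$.
Their lengths therefore add up to $2p + pk$, and one of them has length at least
\[ p(k+2)/2 \geq (k-1)(k+2)/4 \geq k^2/4. \qedhere \]
\end{proof}

For the second family, place vertices $x_t = (t,0)$ and $y_t = (t,(-1)^t)$ in the plane for all $t \in \mathbb{Z}$.
Let $G_\infty$ be the cubic plane graph with the straight edges $x_tx_{t+1}$, $x_ty_t$ and $y_ty_{t+2}$.
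Its inner faces are the faces $f_t$ bounded by the $5$-cycles $x_tx_{t+1}x_{t+2}y_{t+2}y_t$.
Two faces $f_s$ and $f_t$ have an edge in common if $|s-t| \in \lbrace 1,2 \rbrace$, and the edge $y_ty_{t+2}$ separates $f_t$ from an unbounded face.
For $n \geq 3$, let $G_n$ be the union of the boundaries of $f_1, \ldots, f_n$.
This is a $2$-connected plane graph whose inner faces are $f_1, \ldots, f_n$.

Part~(i) of the next proposition is closely related to the work of Wei{\ss}, Akpanya and Niemeyer \cite{weiss} on planar graphs with a unique orientable cover.

\begin{proposition}\label{strip}
The following statements hold for every $n \geq 3$.
\begin{enumerate}[\normalfont(i)]
\item Every orientable cycle double cover of $G_n$ has a member of length at least $n$, and $G_\infty$ has no orientable cycle double cover.
\item Every $3$-colourable cycle double cover of $G_n$ has a member of length at least $\lfloor 2n/3 \rfloor$.
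\end{enumerate}
\end{proposition}

\begin{proof}
Fix a cycle double cover of $G_n$ or $G_\infty$.
For each inner face $f_t$, let $\Lambda_t$ be the set of members that have $f_t$ in their interior.
An edge belongs to a cycle if and only if exactly one of its sides lies inside that cycle.
So $\Lambda_t$ consists of the two members through $y_ty_{t+2}$.
If $|s-t| \in \lbrace 1,2 \rbrace$, then $\Lambda_s \bigtriangleup \Lambda_t$ consists of the two members through the common edge of $f_s$ and $f_t$, and hence $|\Lambda_s \cap \Lambda_t| = 1$.

Suppose first that the cover is orientable, and direct its members accordingly.
The two members of $\Lambda_t$ traverse $y_ty_{t+2}$ in opposite directions, and their interiors lie on the same side of this edge.
So one of them runs clockwise and the other anticlockwise.
Hence $\Lambda_t$, $\Lambda_{t+1}$ and $\Lambda_{t+2}$ cannot be the three $2$-subsets of a $3$-set.
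As any two of them meet in exactly one element, all three have a common element.
It follows that $\Lambda_t \cap \Lambda_{t+1}$ does not depend on $t$.
Thus one member contains all the edges $y_ty_{t+2}$ of the graph.
In $G_n$ it has length at least $n$, and in $G_\infty$ it cannot exist.
This proves~(i).

Suppose now that we have a cover of $G_n$ coloured with three colours.
For $|s-t| \in \lbrace 1,2 \rbrace$, any two of the three members of $\Lambda_s \cup \Lambda_t$ have an edge in common, so all three have different colours.
In particular, the colour missing from $\Lambda_s$ differs from the colour missing from $\Lambda_t$.
Hence the first colour is missing from $\Lambda_t$ precisely when $t$ lies in a certain residue class modulo $3$.
There are at least $\lfloor 2n/3 \rfloor$ other indices, and two consecutive ones $s$ and $t$ differ by at most $2$.
As $\Lambda_s \cup \Lambda_t$ has only one member of the first colour, this member lies in both sets.
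So a single member contains $y_ty_{t+2}$ for all these indices $t$, which proves~(ii).
\end{proof}

We now turn to the positive result.
A graph with a proper colouring $c$ by the elements of $\mathbb{Z}_3$ has an obvious pair labelling, namely $v \mapsto \mathbb{Z}_3 \setminus \lbrace c(v) \rbrace$.
Its clusters are the Kempe chains of $c$, which may be very large.
We still have a pair labelling if we add a fourth label $\ast$ and replace the pair by its complement $\lbrace c(v), \ast \rbrace$ on an arbitrary set of vertices.
This is the standard way of obtaining $4$-colourable covers from a nowhere-zero $4$-flow; see \cite{zhang} or \cite[Lemma 3.6]{javaheri}.
The key step of our proof is a choice of this set that makes the clusters of all four labels small at once.

\begin{lemma}\label{key}
Let $H$ be a finite graph with a proper colouring $c \colon V(H) \to \mathbb{Z}_3$.
Suppose that $V(H)$ is the union of three sets $V_n$, $n \in \mathbb{Z}_3$, all of whose $6$-components have diameter at most $D$.
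Then $H$ has a pair labelling with four labels in which every cluster has diameter at most $D+6$.
\end{lemma}

\begin{proof}
Write $d_n(v) = \dist(v,V_n)$.
Along an edge, each function $d_n$ changes by at most $1$ or is infinite at both ends.
A vertex $v$ of colour $i$ has
\begin{itemize}
\item \textit{type~I} if $d_{i+1}(v) \geq 2$ and $d_{i+2}(v) \geq 2$;
\item \textit{type~II} if $d_i(v) \leq 2$, $d_{i+1}(v) \leq 1$ and $d_{i+2}(v) \geq 3$;
\item \textit{type~III} otherwise.
\end{itemize}
Since the three sets $V_n$ cover $V(H)$, a vertex of colour $i$ and type~I lies in $V_i$.
Consequently,
\begin{equation}\label{near}
d_{c(v)}(v) \leq 2 \text{ for every vertex $v$ of type~I or~II.}
\end{equation}
For a vertex $v$ of colour $i$ we define
\[
\lambda(v) =
\begin{cases}
\lbrace i, \ast \rbrace & \text{if $v$ has type~I or~II,} \\
\lbrace i+1, i+2 \rbrace & \text{if $v$ has type~III.}
\end{cases}
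\]
As $c$ is proper, the ends of every edge can be named $u$ and $v$ so that $c(v) = c(u)+1$.

\begin{claim}
Let $uv$ be an edge with $c(v) = c(u)+1$.
Then $\lambda(u)$ and $\lambda(v)$ have exactly one label in common.
If this label is $n \in \mathbb{Z}_3$, then $d_n(u) \leq 2$ or $d_n(v) \leq 2$.
If it is $\ast$, then $u$ has type~II and $v$ has type~I.
\end{claim}

Put $i = c(u)$, $j = i+1$ and $\ell = i+2$.
Thus $v$ has type~I if and only if $d_\ell(v) \geq 2$ and $d_i(v) \geq 2$.
It has type~II if and only if $d_j(v) \leq 2$, $d_\ell(v) \leq 1$ and $d_i(v) \geq 3$.

\begin{case}
\textnormal{Exactly one of $u$ and $v$ has type~III.}
\end{case}

If it is $v$, then $\lambda(u) = \lbrace i, \ast \rbrace$ and $\lambda(v) = \lbrace \ell, i \rbrace$.
The only common label is $i$, and $d_i(u) \leq 2$ by \eqref{near}.
If it is $u$, then $\lambda(u) = \lbrace j, \ell \rbrace$ and $\lambda(v) = \lbrace j, \ast \rbrace$.
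The only common label is $j$, and $d_j(v) \leq 2$ by \eqref{near}.

\begin{case}
\textnormal{Both $u$ and $v$ have type~III.}
\end{case}

Here $\lambda(u) = \lbrace j, \ell \rbrace$ and $\lambda(v) = \lbrace \ell, i \rbrace$, so the only common label is $\ell$.
Suppose that $d_\ell(u) \geq 3$.
Then $d_\ell(v) \geq 2$.
Since $v$ does not have type~I, we get $d_i(v) \leq 1$ and hence $d_i(u) \leq 2$.
Since $u$ does not have type~I either, we get $d_j(u) \leq 1$.
But now $u$ has type~II, a contradiction.
Therefore $d_\ell(u) \leq 2$.

\begin{case}
\textnormal{Neither $u$ nor $v$ has type~III.}
\end{case}

Here $\lambda(u) = \lbrace i, \ast \rbrace$ and $\lambda(v) = \lbrace j, \ast \rbrace$, so the only common label is $\ast$.
Whether $v$ has type~I or type~II, it satisfies $d_i(v) \geq 2$.
Hence $u \notin V_i$, and so $u$ has type~II.
This gives $d_\ell(u) \geq 3$ and $d_\ell(v) \geq 2$, which forces $v$ to have type~I.
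Claim~1 follows.

\medskip

In particular, $\lambda$ is a pair labelling.

\begin{claim}
For every cluster $K$ there is an $n \in \mathbb{Z}_3$ such that every edge of $H[K]$ has an end $w$ with $d_n(w) \leq 2$.
\end{claim}

If $K$ is an $n$-cluster with $n \in \mathbb{Z}_3$, then $n$ is the common label of the ends of every edge of $H[K]$, and Claim~1 applies directly.
So let $K$ be a $\ast$-cluster.
For $w \in K$, put $\nu(w) = c(w)$ if $w$ has type~I, and $\nu(w) = c(w)+1$ if $w$ has type~II.
By Claim~1, every edge of $H[K]$ joins a vertex of type~II and some colour $i$ to a vertex of type~I and colour $i+1$.
Hence $\nu$ agrees on the ends of every such edge.
As $H[K]$ is connected, $\nu$ takes a single value $n$ on $K$.
Every edge of $H[K]$ now has an end of type~I and colour $n$, and this end lies in $V_n$.
This proves Claim~2.

\medskip

Finally, let $K$ be a cluster with at least two vertices, and choose $n$ as in Claim~2.
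Put $W = \lbrace w \in K : d_n(w) \leq 2 \rbrace$.
For each $w \in W$, pick a vertex $\pi(w) \in V_n$ at distance at most $2$ from $w$.
Any two vertices of $W$ are joined by a path in $H[K]$, and no edge of this path has both ends outside $W$.
So successive vertices of $W$ on the path have distance at most $2$, and their images under $\pi$ have distance at most $6$.
It follows that $\pi(W)$ lies in one $6$-component $Q$ of $V_n$.
Every vertex of $K$ lies in $W$ or has a neighbour there, so its distance from $Q$ is at most $3$.
Hence $K$ has diameter at most $D+6$.
\end{proof}

We can now prove our main result in a form that allows several long faces.
Put $C = 6\gamma + 8$, where $\gamma$ is the constant from Theorem~\ref{dim}.

\begin{theorem}\label{general}
Let $k \geq 2$, and let $G$ be a finite bridgeless plane graph.
Suppose that the faces of $G$ have a proper colouring with four colours in which all faces of length greater than $k$ have the same colour.
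Then $G$ has a $4$-colourable cycle double cover in which every cycle has length at most $k^C$.
\end{theorem}

\begin{proof}
Choose a colour class that contains all faces of length greater than $k$, and let $\mathcal{F}$ be the set of faces outside this class.
The two faces of an edge have different colours, so every edge lies on a face in $\mathcal{F}$.
The adjacency graph $H$ of $\mathcal{F}$ is planar, has maximum degree at most $k$, and is properly coloured by the three remaining colours.

By Theorem~\ref{dim} with $r=6$, the graph $H$ satisfies the assumptions of Lemma~\ref{key} with $D = 6\gamma$.
So it has a pair labelling with four labels whose clusters have diameter at most $6\gamma+6$.
Each cluster therefore has at most
\[ 1 + k + \dots + k^{6\gamma+6} \leq k^{6\gamma+7} \]
elements, and Lemma~\ref{translate} gives the desired cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
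Take any proper colouring of the faces with four colours, which exists by Theorem~\ref{4ct}.
Only the outer face can be longer than $k$, so Theorem~\ref{general} applies.
\end{proof}

The passage to infinite graphs is a compactness argument as in \cite[Prop.\ 6.2]{javaheri}.
We give the details because we also keep track of the colours.

\begin{proof}[Proof of Corollary~\ref{infinite}]
Let $G$ be the given graph.
Consider all pairs $(Z,a)$, where $Z$ is a cycle of $G$ of length at most $k^C$ and $a$ is one of four colours.
We need a set of such pairs that meets one requirement for each edge $e$: exactly two of the chosen pairs $(Z,a)$ satisfy $e \in Z$, and their colours differ.
By Lemma~\ref{faces}, $G$ is locally finite, so each requirement involves only finitely many pairs.
By compactness, it suffices to meet the requirements for the edges of an arbitrary finite set $F$.

Using Lemma~\ref{faces}, choose finitely many inner faces of $G$ whose boundary cycles cover $F$, and let $G'$ be the union of these cycles.
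Let $S$ be the set of faces of $G$ that are contained in inner faces of $G'$.
By Lemma~\ref{faces} again, $S$ is a finite set of inner faces.
The union $G''$ of their boundary cycles is a finite bridgeless plane graph.
It consists of $G'$ and all vertices and edges of $G$ that lie in inner faces of $G'$.
Hence every inner face of $G''$ is an inner face of $G$ and has length at most $k$.
Theorem~\ref{main}, applied to $G''$, gives a set of pairs that meets the requirements for all edges of $G''$, and in particular for those in $F$.
\end{proof}

We end with some remarks on the assumptions.
Planarity enters the proof of Theorem~\ref{main} through Theorems~\ref{4ct} and~\ref{dim}.
The first of these cannot be avoided if the cover is to be $4$-colourable.
Given such a cover, identify its colours with the elements of $\mathbb{Z}_2^2$, and assign to each face the sum of the colours of the members that enclose it.
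Crossing an edge changes this sum by the sum of two distinct elements, so we obtain a proper colouring of the faces with four colours.
Faces that are not separated by any member of the cover receive the same colour.
Thus the colouring assumption in Theorem~\ref{general} is also necessary whenever no cycle of length at most $k^C$ separates two faces of length greater than $k$.

Two questions are not answered by our proof.
The first is the best exponent in Theorem~\ref{main}, for which Proposition~\ref{quadratic} gives only the lower bound $2$.
The second concerns arbitrary sets of long faces, for which covers with more than four colours may be needed.
If every edge of a finite planar graph lies on a cycle of length at most $k$, must there be a cycle double cover whose cycle lengths are bounded in terms of $k$?

\begin{thebibliography}{99}

\bibitem{appel} K. Appel and W. Haken, \textit{Every Planar Map is Four Colorable}, Contemp. Math. \textbf{98}, Amer. Math. Soc., 1989.

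\bibitem{bonamy} M. Bonamy, N. Bousquet, L. Esperet, C. Groenland, C.-H. Liu, F. Pirot and A. Scott, \textit{Asymptotic dimension of minor-closed families and Assouad--Nagata dimension of surfaces}, J. Eur. Math. Soc. \textbf{26} (2024) 3739--3791.

\bibitem{diestel} R. Diestel, \textit{Graph Theory}, fifth ed., Springer, 2017.

\bibitem{fujiwara} K. Fujiwara and P. Papasoglu, \textit{Asymptotic dimension of planes and planar graphs}, Trans. Amer. Math. Soc. \textbf{374} (2021) 8887--8901.

\bibitem{javaheri} M. Javaheri, \textit{Cycle double covers of infinite planar graphs (revised)}, arXiv:2612.12044 (2026).

\bibitem{jorgensen} M. J{\o}rgensen and U. Lang, \textit{Geodesic spaces of low Nagata dimension}, Ann. Fenn. Math. \textbf{47} (2022) 83--88.

\bibitem{oum} S. Oum, \textit{A proof of the cycle double cover conjecture by OpenAI: An exposition}, arXiv:2607.16356 (2026).

\bibitem{rsst} N. Robertson, D. Sanders, P. Seymour and R. Thomas, \textit{The four-colour theorem}, J. Combin. Theory Ser. B \textbf{70} (1997) 2--44.

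\bibitem{seymour} P. D. Seymour, \textit{Sums of circuits}, in: Graph Theory and Related Topics, Academic Press, 1979, 341--355.

\bibitem{szekeres} G. Szekeres, \textit{Polyhedral decompositions of cubic graphs}, Bull. Austral. Math. Soc. \textbf{8} (1973) 367--387.

\bibitem{weiss} M. Wei{\ss}, R. Akpanya and A. C. Niemeyer, \textit{On 3-connected planar graphs with unique orientable circuit double covers}, arXiv:2601.10171 (2026).

\bibitem{zhang} C.-Q. Zhang, \textit{Circuit Double Cover of Graphs}, Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
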